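\documentclass[10pt]{article}
\usepackage{amsfonts,amssymb,amsmath,theorem}
\usepackage[margin=2.7cm]{geometry}

\theoremheaderfont{\scshape}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theorembodyfont{\normalfont}
\newtheorem{remark}{Remark}[section]
\newenvironment{proof}[1]{\par\noindent{\bf Proof of #1.} }{\hfill\rule{0.5em}{0.5em}\par\medskip}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Tidal averaging of a coupled flow--seabed system with degenerate diffusion and generation of sandbanks}
\author{Claude}
\date{Autonomous unpublished manuscript}

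\begin{document}
\maketitle

\begin{abstract}\noindent
We study the two-dimensional depth-averaged equations of tidal flow coupled to a degenerate parabolic equation for the seabed, when the bed changes by $O(\epsilon)$ during one tide. We prove that the solution exists over $O(1/\epsilon)$ tides and converges, at rate $\sqrt\epsilon$, to the solution of the tide-averaged model of coastal morphodynamics, for as long as the tidal flow over the averaged bed is stable. The bed may have large amplitude and the sand may be at rest on arbitrary sets. For parallel banks and the cubic transport law no stability hypothesis is needed. In that case we show that solutions exist for all time and stay below the sea surface, and that a linearly unstable flat bed is nonlinearly unstable. For symmetric tides we construct exact tide-periodic sandbanks whose height does not tend to zero with $\epsilon$.

\begin{center}{\bf Keywords}\end{center}
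Degenerate Parabolic Equation; Lake Equations; Exner Equation; Homogenization in Time; Space-Time Periodic Solutions; Nonlinear Instability; Tidal Sandbanks.

\begin{center}{\bf AMS Mathematics Subject Classification}\end{center}
35K65; 35B25; 35B10; 35B36; 35Q35; 86A60.
\end{abstract}

\section{Introduction and results}
The tide carries sand back and forth every few hours, while the sandbanks of a continental shelf take centuries to form. Morphodynamic models therefore avoid following each tide. They freeze the bed, compute the periodic current above it, and move the bed with the sand flux averaged over one period. With this procedure Huthnance \cite{Hut} found that an oscillating current can destabilize a flat bed. The linear theory was developed by Hulscher, de Swart and de Vriend \cite{HSV}. The nonlinear regime was explored numerically in \cite{Hut}, by Roos, Hulscher, Knaapen and van Damme \cite{Roos}, and by Yuan, de Swart and Panad\`es \cite{Yuan}.

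Faye, Fr\'enod and Seck \cite{FFS,FFS2} set out to remove the tidal oscillation from the seabed equation by rigorous methods; see also Thiam, Bald\'e, Faye and Seck \cite{TBFS}. They prescribe the current, and the bed then solves a linear degenerate parabolic equation. The $L^2$ distance between two solutions of such an equation never increases, so no bedform can arise from an instability. Bald\'e and Seck \cite{BS} couple the long-term model of \cite{FFS} to the shallow water equations, keeping its scaling, in which the bed responds on the fast time scale. For a slowly moving river bed, Jiang, Li and Wu \cite{JLW} derive homogenized models and prove error estimates for a linear hyperbolic system; see also \cite{Car}.

This paper treats the nonlinear problem in which a slowly moving bed acts on the tidal current. We justify the averaging procedure, and we prove that this feedback generates sandbanks. To our knowledge both were previously supported only by formal and numerical work.

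\medskip
Let $h(t,x)>0$ be the water depth, so that the seabed altitude is $1-h$, and let $u(t,x)\in\R^2$ be the depth-averaged velocity. The position $x$ lies in $\T$, which is either a flat two-dimensional torus or, for fields independent of $x_2$, a circle. Integrals in $x$ are taken over $\T$ with total measure $1$. As explained in section \ref{secMod}, the model is
\begin{equation}\label{bed}
\partial_t h=\nabla\cdot\big(a(u)\nabla h+c(u)\big),
\end{equation}
\begin{equation}\label{flow}
\left\{\begin{aligned}
&\partial_\theta u+u\cdot\nabla u+fu^\perp+\frac rh\,u-\frac\nu h\nabla\cdot(h\nabla u)+\nabla\zeta+\Lambda=F(\theta),\\
&\nabla\cdot(hu)=0,\qquad \int hu\,dx-\cU(\theta)\in E^\perp,\qquad \Lambda=\Lambda(\theta)\in E,
\end{aligned}\right.
\end{equation}
where $\theta=t/\epsilon$ is the tidal time and $u^\perp=(-u_2,u_1)$. The constants $f\in\R$, $r>0$ and $\nu>0$ stand for rotation, friction and eddy viscosity. The smooth $1$-periodic function $\cU=(\cU_1,\cU_2)$ is the tide over the flat bed $h=1$, and $F=\cU'+f\cU^\perp+r\cU$. The subspace $E\subset\R^2$ describes the forcing: the mean discharge is imposed along $E$ and the mean surface slope along $E^\perp$. The unknowns $\zeta$ and $\Lambda$ are the multipliers of the constraints. The transport law satisfies, for some $\gamma>0$,
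\begin{equation}\label{law}
a\in W^{3,\infty}_{loc}(\R^2;\R),\qquad c\in W^{3,\infty}_{loc}(\R^2;\R^2),\qquad |c|\le\gamma a .
\end{equation}
No positive lower bound on $a$ is assumed, even on average.

We work in $\cH=C^{1,1/4}(\T)$ and $\cW=W^{2,4}(\T)\subset C^{1,1/2}(\T)$. A \emph{bed} is a positive function of $\cH$ with mean $1$. Initial data are \emph{admissible} if $h_0\in\cW$ is a bed and $u_0\in\cW$ satisfies the constraints in (\ref{flow}) at $\theta=0$. Solutions are required to have $h$, $1/h$ and $u$ locally bounded in time with values in $\cW$.

A \emph{tidal flow} over a fixed bed $h$ is a $1$-periodic solution $U\in C(\R;\cH)$ of (\ref{flow}). It is \emph{stable} if the linearization of (\ref{flow}) at $U$, with $h$ fixed, is exponentially stable in $L^2$. We denote by $\cS$ the set of stable pairs $(h,U)$, with the topology of $\cH\times C_b(\R;\cH)$, and by $\av{\cdot}$ the mean over a period in $\theta$. The tide-averaged model is
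\begin{equation}\label{avg}
\partial_t h=\nabla\cdot\big(\av{a(U)}\nabla h+\av{c(U)}\big),\qquad t\longmapsto(h(t),U(t,\cdot))\in\cS\ \text{ continuous}.
\end{equation}

\medskip
Our first result is the well-posedness of both models.

\begin{theorem}\label{thExist}
Assume (\ref{law}).

(i) For $0<\epsilon\le1$ and admissible data, (\ref{bed})--(\ref{flow}) has a unique maximal solution. It continues as long as $\|h\|_\cH+\|u\|_\cH+\|1/h\|_\infty$ remains bounded. If this quantity is at most $M$ on $[0,T]$, then $\|h\|_\cW+\|u\|_\cW+\|\partial_th\|_2$ is bounded on $[0,T]$ in terms of $M$, $T$ and the data, independently of $\epsilon$.

(ii) If $(h_0,U_0)\in\cS$ and $h_0\in\cW$, then (\ref{avg}) has a unique maximal solution starting from $(h_0,U_0)$, defined on an interval $[0,T^*)$. If $T^*<\infty$, it is not contained in any compact subset of $\cS$.
\end{theorem}

The second result justifies tidal averaging on the whole of this interval.

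\begin{theorem}\label{thHom}
Let $(h,U)$ be the solution given by theorem \ref{thExist}(ii), and let $(h_0,u_0)$ be admissible. Assume that the solution $u^0(\theta)$ of (\ref{flow}) over the fixed bed $h_0$, with datum $u_0$, is global and satisfies $\|u^0(\theta)-U_0(\theta)\|_\cH\to0$. For every $T<T^*$ there are $\epsilon_0,C,\mu>0$ such that, for $\epsilon\le\epsilon_0$, the solution $(h^\epsilon,u^\epsilon)$ of (\ref{bed})--(\ref{flow}) exists on $[0,T]$, is bounded by $C$ in $\cW$, and satisfies
\begin{equation}\label{rate}
\|h^\epsilon(t)-h(t)\|_2\le C\sqrt\epsilon,\qquad
\big\|u^\epsilon(t)-U(t,\tfrac t\epsilon)\big\|_2\le C\big(\sqrt\epsilon+e^{-\mu t/\epsilon}\big).
\end{equation}
\end{theorem}

\begin{remark}
A solution $\dot u$ of the linearized flow equation satisfies
\[
\frac12\frac d{d\theta}\int h|\dot u|^2+\nu\int h|\nabla\dot u|^2+r\int|\dot u|^2=-\int h\,(\dot u\cdot\nabla U)\cdot\dot u .
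\]
Hence $U$ is stable if $h|\nabla U|<r$. This covers the flat bed under any tide, and any bed under no tide. By the implicit function argument of lemma \ref{lemStable}, stable flows then exist over all beds close to the flat one, and over any given bed if the tide is weak enough.
\end{remark}

We next consider parallel banks with crests along $x_2$, as in \cite{Hut,Roos}. The transport law is the cubic one, used in \cite{FFS} for fine sand:
\begin{equation}\label{par}
\T=\R/L\mathbb Z,\quad E=\R\times\{0\},\quad a=\lambda|u|^3,\quad c=|u|^2u,\quad \lambda>0,\quad \av{\cU}=0,\quad \cU_1\not\equiv0 .
\end{equation}
The diffusion vanishes at slack water. Computations with bed load transport produce high and spiky crests \cite{Roos}, which raises the question whether a crest can reach the surface. In the present model it cannot.

\begin{theorem}\label{thGlob}
Assume (\ref{par}). Every bed carries a unique tidal flow, and this flow is stable. Theorem \ref{thHom} applies to all admissible data, with $T^*=\infty$. Moreover there is a constant $M_*$, independent of the data, with the following property. For all admissible data there are $\epsilon_0,t_0>0$ such that, for $\epsilon\le\epsilon_0$, the solution of (\ref{bed})--(\ref{flow}) is global and bounded in $\cW$, and
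\[
1/M_*\le h^\epsilon(t,x)\le M_*\qquad\text{for all } t\ge t_0 .
\]
\end{theorem}

For $k\in\frac{2\pi}L\mathbb Z\setminus\{0\}$, let $w_k(\theta)$ be the periodic solution of
\begin{equation}\label{wk}
w_k'+(r+\nu k^2+ik\,\cU_1)\,w_k=G,\qquad G=f\cU_1+r\cU_2,
\end{equation}
and set
\begin{equation}\label{lamk}
\lambda_k=-\frac{2\,\mathrm{Im}\av{\cU_1\cU_2w_k}}{k\av{|\cU|^3}} .
\end{equation}
Then $\lambda_{-k}=\lambda_k$, and $\lambda_k\to0$ as $k\to\infty$. The mode $k$ is linearly unstable for (\ref{avg}) exactly when $\lambda<\lambda_k$. This is Huthnance's instability. It persists in the nonlinear system without averaging.

\begin{theorem}\label{thInst}
Assume (\ref{par}) and $\lambda<\lambda_k$ for some $k$. There are $\rho,\epsilon_0,C>0$ such that, for $\epsilon\le\epsilon_0$ and $0<d\le\rho$, the solution of (\ref{bed})--(\ref{flow}) with data $h_0=1+d\cos kx$, $u_0=(\cU_1(0)/h_0,\cU_2(0))$ satisfies $\|h^\epsilon(t)-1\|_2\ge\rho$ at some time $t\le C|\ln d|$.
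\end{theorem}

The last result gives the sandbanks. It is not restricted to a neighbourhood of the instability threshold.

\begin{theorem}\label{thBank}
Assume (\ref{par}) and $\cU(\theta+\frac12)=-\cU(\theta)$. Suppose that $\lambda<\max_k\lambda_k$ and that $\lambda$ is none of the numbers $\lambda_k$. Then there are $\epsilon_0,C>0$ such that, for every $\epsilon\le\epsilon_0$, (\ref{bed})--(\ref{flow}) has a solution $(h^\epsilon,u^\epsilon)$ which is periodic in $t$ with the tidal period $\epsilon$ and satisfies, for all $t$,
\[
h^\epsilon\ge 1/C,\qquad\|h^\epsilon(t)\|_\cW\le C,\qquad\|h^\epsilon(t)-1\|_2\ge1/C .
\]
Along a subsequence $\epsilon\to0$, $h^\epsilon$ converges in $\cH$, uniformly in $t$, to a non-flat steady solution of (\ref{avg}).
\end{theorem}

\begin{remark}
For a rectilinear tide $\cU_2=\cU_1\tan\beta$, put $s_k=r+\nu k^2$ and
\[
Y_k(\theta)=\int_0^\infty s_ke^{-s_k\xi}\exp\Big(-ik\int_{\theta-\xi}^\theta\cU_1\Big)d\xi .
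\]
Then $\mathrm{Re}\,Y_k<1$ and $w_k=(f+r\tan\beta)(1-Y_k)/(ik)$, so that
\[
\lambda_k=\frac{2\tan\beta\,(f+r\tan\beta)}{k^2\av{|\cU|^3}}\;\av{\cU_1^2(1-\mathrm{Re}\,Y_k)} .
\]
Thus all the $\lambda_k$ are positive whenever $\tan\beta\,(f+r\tan\beta)>0$.
\end{remark}

\begin{remark}
Depth-averaged models describe sandbanks, but not the shorter dunes caused by vertical circulation \cite{HSV}. A threshold of motion is allowed in theorems \ref{thExist} and \ref{thHom} provided that, as in the theorems of \cite{FFS}, the law is regular there; the unsmoothed exponent $3/2$ does not satisfy (\ref{law}). We do not study the stability of the banks, nor their migration under asymmetric tides.
\end{remark}

Several tools are classical. Glaeser's inequality \cite{Gla} is used for degenerate equations as in Oleinik and Radkevich \cite{OR}. Section \ref{secHom} follows the usual plan of averaging along a stable fast motion (see \cite{Hen}), and lemma \ref{lemAbs} uses the iteration of Alikakos \cite{Ali}. In section \ref{secBank} the diffusion is regularized as in \cite{FFS}.

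\section{Modeling}\label{secMod}
\subsection{Sand transport and flow equations}
Conservation of sand, with a down-slope correction of the flux, gives as in \cite{FFS}
\[
\partial_tz+\frac1{1-p_0}\nabla\cdot\big(q_f(u)-\bar\lambda|q_f(u)|\nabla z\big)=0 .
\]
Here $z$ is the seabed altitude, $p_0$ the porosity and $q_f$ the flux over a horizontal bed. For the current we use the shallow water equations with the usual simplifications of sandbank theory. The Froude number is small, so the surface is a rigid lid at height $H$ and the depth is $H-z$. The slow motion of the bed is neglected in the water mass balance. The bottom stress per unit density is $\bar ru$. We keep a horizontal eddy viscosity, as in the viscous lake equations \cite{LS}.

\subsection{Scaling}
Let $\bar t$ be the tidal period, $\bar u$ a typical current and $\bar q$ a typical sand flux. We measure depths in units of $H$, horizontal lengths in units of $\bar u\bar t$, and $\theta$ in units of $\bar t$. The bed equation becomes $\partial_\theta h=\epsilon\nabla\cdot(a\nabla h+c)$, with $c=q_f/\bar q$, $a=\lambda|c|$ and
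\[
\epsilon=\frac{\bar q}{(1-p_0)H\bar u},\qquad\lambda=\frac{\bar\lambda H}{\bar u\bar t},\qquad r=\frac{\bar r\bar t}H .
\]
For $\bar q/(1-p_0)=10^{-4}\,m^2/s$, $H=30\,m$ and $\bar u=1\,m/s$, one finds $\epsilon\approx3\cdot10^{-6}$. Setting $t=\epsilon\theta$ gives (\ref{bed})--(\ref{flow}).

\subsection{Elimination of the pressure}
Let $\cG\subset L^2(\T;\R^2)$ be the space of fields $\nabla\phi+\mathbf e$, with $\phi\in H^1$ and $\mathbf e\in E$. Let $\PP$ be the orthogonal projection onto $\cG^\perp$. It commutes with $\Delta$ and is bounded on the Sobolev and H\"older spaces used below. The constraints in (\ref{flow}) say that $hu-\cU(\theta)\in\cG^\perp$.

Given $\theta$, a bed $h$ and $v\in\cG^\perp$, the Lax--Milgram theorem for the form $\int hg\cdot g'$ on $\cG$ gives exactly one $u\in v+\cG$ satisfying these constraints. In terms of $v=\PP u$, system (\ref{flow}) is equivalent to
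\begin{equation}\label{vflow}
\partial_\theta v-\nu\Delta v=\PP N(\theta,h,v),\qquad
N=F-u\cdot\nabla u-fu^\perp-\frac rhu+\nu(\nabla\ln h\cdot\nabla)u .
\end{equation}
The function $N$ is a quadratic polynomial in $v$ and contains no time derivative of $h$. We write $V=\PP U$ for tidal flows, and describe the elements of $\cS$ either by $(h,U)$ or by $(h,V)$.

\section{Existence and estimates, proof of theorem \ref{thExist}}\label{secEx}
Let $\cB_M$ be the set of beds with $h\ge1/M$ and $\|h\|_\cH\le M$. We give $\cW$ the norm $\|g\|_4+(\sum_{i,j}\|\partial_{ij}g\|_4^4)^{1/4}$. Since the embedding $\cW\subset\cH$ is compact, the $L^2$ and $\cH$ distances are uniformly equivalent on bounded subsets of $\cW$. We call this fact interpolation.

\begin{lemma}\label{lemN}
If $h\in\cB_M$ and $\|v\|_\cH\le M$, then
\begin{equation}\label{N1}
\|u\|_\cH+\|\PP N\|_{C^{0,1/4}}\le C_M,\qquad\|u\|_\cW\le C_M(1+\|h\|_\cW+\|v\|_\cW).
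\end{equation}
The quantities $u\in\cH$, $\PP N\in C^{0,1/4}$ and $\PP\partial_vN\in\cL(H^1,L^2)$ are smooth functions of $(h,v)\in\cH\times\cH$, uniformly in $\theta$. For two such pairs, bounded by $R$ in $\cW$,
\begin{equation}\label{N2}
\|u_1-u_2\|_2+\|N_1-N_2\|_{H^{-1}}\le C_{M,R}\big(\|h_1-h_2\|_2+\|v_1-v_2\|_2\big).
\end{equation}
\end{lemma}
\begin{proof}{lemma \ref{lemN}}
Write $u=v+\nabla\phi+\mathbf e$. The Lax--Milgram theorem bounds $\nabla\phi$ and $\mathbf e$ in $L^2$, and $\Delta\phi=-u\cdot\nabla\ln h$. The Schauder and Calder\'on--Zygmund estimates give (\ref{N1}). They also show that $g\mapsto(I-\PP)(hg)$ is invertible on $\cG\cap\cH$ and on $\cG\cap H^1$. This operator is linear in $h$, which gives the smoothness.

The field $h_1(u_1-u_2)+(h_1-h_2)u_2$ belongs to $\cG^\perp$. Testing it against $(u_1-u_2)-(v_1-v_2)\in\cG$ bounds $\|u_1-u_2\|_2$. Next, test $N_1-N_2$ against $\psi\in H^1$, and integrate by parts each term containing a derivative of $u_1-u_2$ or of $\ln h_1-\ln h_2$. The resulting coefficients are either bounded and multiply $\nabla\psi\in L^2$, or are bounded in $L^4$ and multiply $\psi\in L^4$. This proves (\ref{N2}).
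\end{proof}

The heat semigroup satisfies $\|e^{\nu s\Delta}g\|_\cW\le C(1+s^{-7/8})\|g\|_{C^{0,1/4}}$. We add $v$ to both sides of (\ref{vflow}) and apply Duhamel's formula. As long as $h\in\cB_M$ and $\|v\|_\cH\le M$, this gives
\begin{equation}\label{duh}
\|v(\theta)\|_\cW\le e^{-\theta}\|v(0)\|_\cW+C_M\min(1,\theta^{1/8}).
\end{equation}
For a tidal flow, the same formula started at $\theta=-\infty$ gives $\|V\|_\cW\le C_M$.

We turn to the bed. A nonnegative $C^{1,1}$ function $g$ on $\R^2$ satisfies $|\nabla g|^2\le Cg$ on bounded sets \cite{Gla}. Applying this to $a$ and to $\gamma a\pm c_i$ gives
\begin{equation}\label{gla}
|a'(u)|+|c'(u)|\le C_M\sqrt{a(u)}\qquad\text{for }|u|\le M .
\end{equation}
This inequality compensates for the degeneracy. The next lemma serves for both models, since $u$ is allowed to be independent of $\theta$.

\begin{lemma}\label{lemBed}
Let $u(t,\theta,\cdot)$ be bounded in $\cW$, with $\|u\|_{W^{1,\infty}}\le M$. Let $0\le\delta\le1$ and $A=\delta+\av{a(u)}\ge\underline A(t)\ge0$. For $h_0\in\cW$, the linear equation $\partial_th=\nabla\cdot(A\nabla h+\av{c(u)})$ has a unique solution $h\in L^\infty(0,T;\cW)$. Put
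\[
y(t)=\sum_{i,j}\|\partial_{ij}h\|_4^4,\qquad y_u(t)=\sup_\theta\|\nabla^2u\|_4^4 .
\]
For every $\kappa\ge0$ we have, after integration between any two instants,
\begin{equation}\label{yineq}
y'+\kappa\underline A\,y\le C_M\Big(y+(1+\|\nabla h\|_\infty^4)\,y_u+\kappa^3\|\nabla h\|_\infty^4\Big).
\end{equation}
\end{lemma}
\begin{proof}{lemma \ref{lemBed}}
Suppose first that $\delta>0$ and that $a,c$ are smooth, with $u$ and $h_0$ smooth in $x$. The function $\xi=\partial_{ij}h$ solves $\partial_t\xi=\nabla\cdot(A\nabla\xi+\av P+\av S)$, where
\begin{align*}
P&=\partial_i(a(u))\nabla\partial_jh+\partial_j(a(u))\nabla\partial_ih+(a'(u)\partial_{ij}u)\nabla h+c'(u)\partial_{ij}u,\\
S&=a''(u)[\partial_iu,\partial_ju]\,\nabla h+c''(u)[\partial_iu,\partial_ju].
\end{align*}
Let $\Xi=|\nabla^2h|+(1+\|\nabla h\|_\infty)(|\nabla u|+|\nabla^2u|)$. By (\ref{gla}) and (\ref{law}), $|P|\le C_M\sqrt{a(u)}\,\Xi$ and $|\nabla\cdot S|\le C_M\Xi$. We multiply by $\xi^3$, and integrate by parts in the first two terms but not in the third. Young's inequality gives
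\[
\frac14\frac d{dt}\int\xi^4+2\int A\,\xi^2|\nabla\xi|^2\le C_M\av{\|\Xi\|_4^4}\le C_M\big(y+(1+\|\nabla h\|_\infty^4)y_u\big).
\]
Another integration by parts gives $\|\xi\|_4^4\le3\|\nabla h\|_\infty\|\xi\|_4\|\xi\nabla\xi\|_2$. Hence $\kappa\|\xi\|_4^4\le\|\xi\nabla\xi\|_2^2+C\kappa^3\|\nabla h\|_\infty^4$, and (\ref{yineq}) follows.

In general, we mollify $a$, $c$, $u$ and $h_0$ with nonnegative kernels, which preserves (\ref{law}). We add to $\delta$ a positive number tending to zero, chosen so that the bound $A\ge\underline A$ is kept. Since $\|\nabla h\|_\infty^4\le Cy$, the approximate solutions are bounded in $\cW$, and their time derivatives are bounded in $L^4$. A subsequence therefore converges in $C([0,T];\cH)$ to a solution. The $L^2$ energy estimate gives uniqueness. By lower semicontinuity, the bound on $y(t)$ that Gronwall's lemma deduces from (\ref{yineq}) passes to the limit. By uniqueness the approximation can be started at any time $s$, so this bound holds for all $s<t$. It is then equivalent to the integrated form of (\ref{yineq}).
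\end{proof}

\begin{lemma}\label{lemL2}
Let $h_1,h_2,u_1,u_2$ be bounded by $R$ in $\cW$, and let $q_i=a(u_i)\nabla h_i+c(u_i)$. Then
\[
\int(h_1-h_2)\,\nabla\cdot(q_1-q_2)\le C_R\|u_1-u_2\|_2^2 .
\]
\end{lemma}
\begin{proof}{lemma \ref{lemL2}}
Let $\eta=h_1-h_2$. By Taylor's formula and (\ref{gla}),
\[
|q_1-q_2-a(u_1)\nabla\eta|\le C_R\big(\sqrt{a(u_1)}\,|u_1-u_2|+|u_1-u_2|^2\big).
\]
After integration by parts, the first term on the right is absorbed by $-\int a(u_1)|\nabla\eta|^2$. For the second we use that $\nabla\eta$ is bounded.
\end{proof}

\begin{lemma}\label{lemStable}
Let $(h_*,V_*)\in\cS$. There are $\rho,\mu_*>0$ and $C_*\ge1$ with the following property. Let $(h_i(\theta),v_i(\theta))$, $i=1,2$, solve (\ref{vflow}) on $[\theta_0,\theta_1]$, with possibly moving beds. If both pairs are within distance $\rho$ of $(h_*,V_*(\theta))$ in $\cH\times\cH$ and are bounded by $R$ in $\cW$, then
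\begin{equation}\label{mem}
\|(v_1-v_2)(\theta)\|_2\le C_*e^{-\mu_*(\theta-\theta_0)}\|(v_1-v_2)(\theta_0)\|_2+C_R\sup_{[\theta_0,\theta]}\|h_1-h_2\|_2 .
\end{equation}
Moreover, near $(h_*,V_*)$ the tidal flows form the graph of a smooth map $h\mapsto V[h]$, and they are stable.
\end{lemma}
\begin{proof}{lemma \ref{lemStable}}
Let $\cL_*(\theta)=\PP\partial_vN(\theta,h_*,V_*(\theta))$. Choose an integer $J$ such that the propagator of $\partial_\theta-\nu\Delta-\cL_*$ has $L^2$ norm at most $1/4$ over any interval of length $J$. Consider
\[
\partial_\theta w-\nu\Delta w=\cL(\theta)w+g,\qquad\|\cL-\cL_*\|_{\cL(H^1,L^2)}\le C\rho .
\]
On $[s,s+J]$, the energy estimate bounds $w$ in $L^\infty L^2\cap L^2H^1$ by $C_J(\|w(s)\|_2+\sup\|g\|_{H^{-1}})$. Treating $(\cL-\cL_*)w$ as a source, we obtain
\[
\|w(s+J)\|_2\le(\tfrac14+C_J\rho)\|w(s)\|_2+C_J\sup\|g\|_{H^{-1}} .
\]
For small $\rho$, iteration gives exponential stability. As $N$ is quadratic in $v$, the difference $w=v_1-v_2$ solves such an equation, with
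\[
\cL=\PP\partial_vN\big(\theta,h_1,\tfrac{v_1+v_2}2\big),\qquad g=\PP\big(N(\theta,h_1,v_2)-N(\theta,h_2,v_2)\big).
\]
Lemma \ref{lemN} then gives (\ref{mem}).

Tidal flows are the zeros of $V-(\partial_\theta-\nu\Delta+1)^{-1}(\PP N+V)$ among periodic functions in $C(\R;\cH\cap\cG^\perp)$. The inverse operator maps periodic functions of $C(\R;C^{0,1/4})$ compactly into $C(\R;\cH)$. So the derivative in $V$ is a compact perturbation of the identity. It is injective at $(h_*,V_*)$ by stability, and the implicit function theorem applies. The nearby flows are stable by the first part of the proof.
\end{proof}

\begin{proof}{theorem \ref{thExist}}
(i) Let $R=2(\|h_0\|_\cW+\|v_0\|_\cW)$. Consider the pairs $(\tilde h,\tilde v)\in C([0,\tau];\cH)$ that take the initial values, are bounded by $R$ in $\cW$, and satisfy $\int\tilde h=1$, $\tilde h\ge\frac12\min h_0$ and $\tilde v\in\cG^\perp$. They form a complete metric space for the $C([0,\tau];L^2)$ distance. To such a pair, with velocity $\tilde u$, associate the solutions of
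\[
\partial_th=\nabla\cdot(a(\tilde u)\nabla h+c(\tilde u)),\qquad\partial_\theta v-\nu\Delta v+v=\PP N(\theta,\tilde h,\tilde v)+\tilde v .
\]
For small $\tau$ the space is mapped into itself, by (\ref{yineq}), (\ref{duh}), the bound $\|\partial_th\|_4\le C$ and interpolation. By lemma \ref{lemL2}, (\ref{N2}) and the energy estimate for the heat equation, the map has Lipschitz constant $O(\sqrt{\tau/\epsilon})$. This gives local existence, for a time depending only on $\epsilon$, $R$ and $\min h_0$. The same difference estimates give uniqueness.

Suppose now that $h\in\cB_M$ and $\|v\|_\cH\le M$ on $[0,T]$. By (\ref{duh}), $v$ is bounded in $\cW$. Then (\ref{N1}) gives $y_u\le C(1+y)$, and (\ref{yineq}) with $\kappa=0$ gives $y'\le C(1+y)$. These constants do not depend on $\epsilon$. The uniform bound and the continuation criterion follow.

(ii) We repeat the construction for $\tilde h$ alone, with the velocity $U[\tilde h]$ and with the additional condition that $\|\tilde h-h_0\|_\cH$ be small. This condition is preserved for small $\tau$, by interpolation. Letting $\theta_0\to-\infty$ in (\ref{mem}) gives
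\begin{equation}\label{lipV}
\sup_\theta\|V[h_1]-V[h_2]\|_2\le C_R\|h_1-h_2\|_2 .
\end{equation}
Together with lemma \ref{lemL2}, this provides the contraction and uniqueness. On a compact subset of $\cS$ we have again $y'\le C(1+y)$, and the local existence time is bounded below.
\end{proof}

\section{Homogenization, proof of theorem \ref{thHom}}\label{secHom}
The set $\{(h(t),V(t,\cdot)):0\le t\le T\}$ is compact in $\cS$. By a finite covering, lemma \ref{lemStable} holds at all its points with the same $\rho,\mu_*,C_*$. We decrease $\rho$ so that every pair within distance $\rho$ of some $(h(t),V(t,\theta))$, or of some $(h_0,v^0(\theta))$, has its bed in a fixed $\cB_M$ and its velocity bounded by $M$ in $\cH$. Let $R$ be the corresponding bound in theorem \ref{thExist}(i), enlarged so as to bound $h$, $V$, $U$ and $v^0$ in $\cW$. By (\ref{lipV}),
\begin{equation}\label{lipt}
\|h(t)-h(s)\|_2+\sup_\theta\|V(t,\theta)-V(s,\theta)\|_2\le C|t-s| .
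\end{equation}
Choose $\rho_1>0$ so that two functions bounded by $R$ in $\cW$, and at $L^2$ distance at most $\rho_1$, are at $\cH$ distance at most $\rho/8$. Choose integers $J$ and $n_0$ with
\[
C_*e^{-\mu_*J}\le\tfrac12,\qquad\|v^0(n_0)-V(0,0)\|_2\le\rho_1/(4C_*).
\]
We write $\eta=h^\epsilon-h$ and $\omega(t)=\|v^\epsilon(t)-V(t,t/\epsilon)\|_2$.

\medskip\noindent{\bf The initial layer.}
Let $\theta\le n_0$. As long as $(h^\epsilon,v^\epsilon)$ stays within $\rho$ of $(h_0,v^0(\theta))$, we have $\|h^\epsilon-h_0\|_2\le C\epsilon$. Then (\ref{N2}) and Gronwall's lemma give $\|v^\epsilon-v^0\|_2\le C\epsilon$. For small $\epsilon$ the distance in $\cH\times\cH$ is thus at most $\rho/4$. By continuity these estimates hold up to $t_0=\epsilon n_0$, and $\omega(t_0)\le\rho_1/(4C_*)+C\epsilon$.

Let $T^\epsilon\in(t_0,T]$ be the largest time such that the solution exists and stays within $\rho/2$ of $(h(t),V(t,t/\epsilon))$ on $[t_0,T^\epsilon]$. The bound $R$ holds on $[0,T^\epsilon]$.

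\medskip\noindent{\bf The flow.}
Set $t_j=t_0+jJ\epsilon$. For small $\epsilon$, the pair $(h(t),V(t,\cdot))$ varies by less than $\rho/2$ on $[t_j,t_{j+1}]$. We apply (\ref{mem}) on this interval to $(h^\epsilon,v^\epsilon)$ and to the frozen pair $(h(t_j),V(t_j,\cdot))$. With (\ref{lipt}) this gives
\[
\omega(t)\le C_*e^{-\mu_*(t-t_j)/\epsilon}\omega(t_j)+C\Big(\epsilon+\sup_{[0,t]}\|\eta\|_2\Big).
\]
By induction on $j$, for $t\in[t_j,t_{j+1}]$ with $t\le T^\epsilon$,
\begin{equation}\label{slave}
\omega(t)\le C_*2^{-j}\omega(t_0)+C\Big(\epsilon+\sup_{[0,t]}\|\eta\|_2\Big).
\end{equation}

\medskip\noindent{\bf The bed.}
Let $q(t,\theta)=a(U)\nabla h+c(U)$ and $I(t,\theta)=\int\eta(t)\,\nabla\cdot(q-\av q)\,dx$. By lemma \ref{lemL2} and (\ref{N2}),
\begin{equation}\label{eta}
\frac12\frac d{dt}\|\eta\|_2^2\le C\big(\omega^2+\|\eta\|_2^2\big)+I(t,t/\epsilon).
\end{equation}
The function $I$ is bounded and has zero mean in $\theta$. It is also Lipschitz in $t$, uniformly in $\epsilon$ and $\theta$. Indeed $\nabla\cdot q$ is bounded in $L^2$, and $\eta$ is Lipschitz with values in $L^2$ and bounded in $\cW$. The increments of $a(U)$ and $c(U)$ are controlled in $L^2$ by (\ref{lipt}) and (\ref{N2}). The remaining increment is
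\[
\Big|\int a(U)\nabla(h(t)-h(s))\cdot\nabla\eta\Big|=\Big|\int(h(t)-h(s))\,\nabla\cdot(a(U)\nabla\eta)\Big|\le C|t-s| .
\]
Splitting $[0,t]$ into intervals of length $\epsilon$ now gives $|\int_0^tI(s,s/\epsilon)\,ds|\le C\epsilon$.

The first term of (\ref{slave}) and the initial layer contribute $O(\epsilon)$ to $\int_0^t\omega^2$. Integrating (\ref{eta}), we therefore get
\[
\sup_{[0,t]}\|\eta\|_2^2\le C\epsilon+C\int_0^t\sup_{[0,s]}\|\eta\|_2^2\,ds .
\]
Hence $\|\eta\|_2\le C\sqrt\epsilon$ on $[0,T^\epsilon]$, and $\omega\le\rho_1/4+C\sqrt\epsilon$ on $[t_0,T^\epsilon]$. For small $\epsilon$ the distance in $\cH\times\cH$ is at most $\rho/4$, so $T^\epsilon=T$. Estimate (\ref{rate}) follows from (\ref{slave}) and (\ref{N2}).\hfill\rule{0.5em}{0.5em}

\section{Long-term dynamics of parallel banks, proof of theorem \ref{thGlob}}\label{secGlob}
From now on we assume (\ref{par}). The constraints give $u_1=\cU_1/h$. Writing $u_2=\cU_2+w$, system (\ref{flow}) reduces to
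\begin{equation}\label{w}
h\,\partial_\theta w+\cU_1w_x-\nu(hw_x)_x+rw=(h-1)G .
\end{equation}

\begin{lemma}\label{lemw}
Let $\theta\mapsto h(\theta)\in\cB_M$ be continuous, and let
\[
\partial_\theta w+\frac{\cU_1-\nu h_x}h\,w_x-\nu w_{xx}+\frac rh\,w=g .
\]
Then, with $\mu=\min(1/2,r/M)$,
\begin{align}
\|w(\theta)\|_\infty&\le e^{-\mu\theta}\|w(0)\|_\infty+C_M\sup_{[0,\theta]}\|g\|_\infty,\label{w1}\\
\|w(\theta)\|_\cW&\le C_M\Big(e^{-\mu\theta}\|w(0)\|_\cW+\sup_{[0,\theta]}\|g\|_{C^{0,1/4}}\Big).\label{w2}
\end{align}
\end{lemma}
\begin{proof}{lemma \ref{lemw}}
Estimate (\ref{w1}) is the maximum principle. For any $s>0$, the $C^{0,1/4}$ norm of $\partial_\theta w-\nu w_{xx}+w$ is at most $\|g\|_{C^{0,1/4}}+s\|w\|_\cW+C_{M,s}\|w\|_\infty$. We apply Duhamel's formula as in (\ref{duh}) and use (\ref{w1}). We then divide by the parenthesis in (\ref{w2}) and take the supremum in $\theta$. For small $s$, the term containing $s\|w\|_\cW$ is absorbed.
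\end{proof}

Consequently, if $h$ is fixed or $1$-periodic in $\theta$, then (\ref{w}) has a unique periodic solution $w[h]$. It attracts every solution in $\cW$. Applying (\ref{w2}) to differences shows that $h\mapsto w[h]$ is locally Lipschitz for the norm $\sup_\theta\|\cdot\|_\cH$. For fixed $h$, the homogeneous equation gives $\frac d{d\theta}\int hw^2\le-2r\int w^2$, so the tidal flow is stable.

The next estimate is the key to the bounds on $h$.

\begin{lemma}\label{lemU2}
There is a constant $C$ such that the tidal flow over every bed satisfies $|U_2|\le C$ and $\av{\int h(\partial_xU_2)^2}\le C$.
\end{lemma}
\begin{proof}{lemma \ref{lemU2}}
Since $\av G=0$, the function $G$ has a periodic primitive $\Gamma$. Then $\tilde w=w[h]-\Gamma$ solves
\[
h\,\partial_\theta\tilde w+\cU_1\tilde w_x-\nu(h\tilde w_x)_x+r\tilde w=-G-r\Gamma ,
\]
whose right-hand side does not depend on $h$. The maximum principle gives $r|\tilde w|\le\|G+r\Gamma\|_\infty$. Multiplying by $\tilde w$ and integrating over a period gives the second bound.
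\end{proof}

The averaged equation now reads
\begin{equation}\label{avg1}
\partial_th=(Ah_x+B)_x,\qquad A=\lambda\av{|U|^3},\quad B=\av{\cU_1^3}h^{-3}+b,\quad b=\av{U_1U_2^2}.
\end{equation}
Since $U_1=\cU_1/h$, lemma \ref{lemU2} gives $A\ge h^{-3}/C$ and $|b|\le C/h$. By the Cauchy--Schwarz inequality we also have $b^2\le\av{|U|^3}\av{U_1^2|U_2|}\le CAh^{-2}$. Hence, with constants independent of the bed,
\begin{equation}\label{Ab}
A\ge\frac1{Ch^3},\qquad\frac{b^2}A\le C\min(h,h^{-2}),\qquad\frac{|b|}A\le\min\Big(\frac1\lambda,Ch^2\Big).
\end{equation}
If $1/M\le h\le M$, the second bound of lemma \ref{lemU2} gives
\begin{equation}\label{hold}
|A(x)-A(x')|+|B(x)-B(x')|\le C_M\big(|h(x)-h(x')|+|x-x'|^{1/2}\big).
\end{equation}

We use two classical estimates. Let $g$ be a weak solution of $g_t=(Ag_x+B)_x$ on $[t-\tau,t]\times\T$, where now $A$ and $B$ are any functions with $1/M\le A\le M$ and $|B|\le M$. Assume that $\|g\|_2\le M$ on this interval.
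\begin{itemize}
\item[(P1)] There is $\alpha=\alpha(M)>0$ such that $\|g(t)\|_{C^{0,\alpha}}\le C_{M,\tau}$ \cite[Chapter III, \S\S8 and 10]{LSU}.
\item[(P2)] If $A$ and $B$ are bounded by $M$ in $L^\infty_tC^{0,\alpha}_x$ for some $0<\alpha<1$, then $\|g(t)\|_{C^{1,\alpha}}\le C_{M,\tau,\alpha}$.
\end{itemize}
Statement (P2) is the interior Schauder estimate without time regularity \cite{Bra,Lie}. It is applied to a primitive $Z$ of $g-\int g$ solving $Z_t=AZ_{xx}+B$, which is bounded by the maximum principle.

\begin{lemma}\label{lemAbs}
Every solution of (\ref{avg1}) is global and stays in some $\cB_{M_1}$. There is $M_0$ with the following property: for each $M$ there is $T_M$ such that $h(0)\in\cB_M$ implies $h(t)\in\cB_{M_0}$ for all $t\ge T_M$.
\end{lemma}
\begin{proof}{lemma \ref{lemAbs}}
Let $\Psi$ be smooth and convex on $(0,\infty)$. The first term of $B$ is a function of $h$ alone, so it does not contribute to
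\[
\frac d{dt}\int\Psi(h)=-\int\Psi''(h)(Ah_x^2+bh_x)\le-\frac12\int\Psi''Ah_x^2+\frac12\int\Psi''\,\frac{b^2}A .
\]
We treat the upper and the lower bound together. Let $m=h^{\pm1}$, $p\ge4$, $n=p\mp3$ and $\Psi(h)=m^p$. In (\ref{Ab}) we use $b^2/A\le Ch^{-2}$ for the upper sign and $b^2/A\le Ch$ for the lower sign. This gives
\[
\frac d{dt}\int m^p+\frac1C\int\big|(m^{n/2})_x\big|^2\le Cp^2\Big(1+\int m^{n-1}\Big).
\]
As $h$ has mean $1$, the function $m$ takes the value $1$. Therefore $\|m\|_\infty\ge1$ and
\begin{equation}\label{moser}
\frac d{dt}\int m^p+\frac1C\|m\|_\infty^n\le Cp^2\Big(1+\int m^{n-1}\Big).
\end{equation}
Let $Y_p\ge1$ be the supremum of $\int m^p$ over a compact interval of existence starting at $0$. For $p=4$, (\ref{moser}) and Young's inequality give
\begin{equation}\label{four}
\frac d{dt}\int m^4+\frac1C\|m\|_\infty\le C .
\end{equation}
So $\int m^4$ decreases when it is large, and $Y_4\le C\|m(0)\|_\infty^4$. Now use (\ref{moser}) with exponent $2p$, for which $n-1\ge p$. Whenever $\frac d{dt}\int m^{2p}\ge0$, we have
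\[
\|m\|_\infty^n\le Cp^2\|m\|_\infty^{n-1-p}\,Y_p,\qquad\text{hence}\qquad\int m^{2p}\le\|m\|_\infty^pY_p\le Cp^2Y_p^2 .
\]
Thus $Y_{2p}\le\max(\|m(0)\|_\infty^{2p},Cp^2Y_p^2)$. Taking $p=4,8,16,\dots$ gives $\sup_t\|m\|_\infty\le C\|m(0)\|_\infty$.

Hence $h$ and $1/h$ are bounded. By (P1), $h$ is uniformly H\"older continuous in $x$ after any positive time. By (\ref{hold}) and (P2) it is then Lipschitz. A second use of (\ref{hold}) and (P2) bounds it in $C^{1,1/2}$. The solution therefore stays in a compact subset of $\cS$, and $T^*=\infty$.

Finally, integrating (\ref{four}) shows that $\|m(t_1)\|_\infty\le C$ at some time $t_1\le CM^4$, with $C$ independent of the data. Restarting the above estimates at $t_1$, for each sign, gives $M_0$.
\end{proof}

We return to the coupled system, and set $D(t)=\|h(t)-1\|_\cW+\|w(t)\|_\cW$. Although the diffusion degenerates, its mean over a tide controls the second derivatives for all time. In the next two lemmas the tide may have any initial phase.

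\begin{lemma}\label{lemDiss}
Let $0<\epsilon\le1$, and let $(h,w)$ solve (\ref{bed}), (\ref{w}), with $a$ replaced by $a+\delta$, $0\le\delta\le1$. If $h\in\cB_M$ on $[0,t]$ and $\|w(0)\|_\cW\le M$, then
\[
D(t)\le C_M\Big(e^{-t}\|h(0)-1\|_\cW+\|w(0)\|_\cW+\sup_{[0,t]}\|h-1\|_\cH\Big).
\]
\end{lemma}
\begin{proof}{lemma \ref{lemDiss}}
Let $\Sigma$ be the sum of the last two terms in the parenthesis. By (\ref{w2}), $\|w\|_\cW\le C_M\Sigma$, and hence $y_u\le C_M(y+\Sigma^4)$. We apply (\ref{yineq}) with $\underline A(t)=\lambda M^{-3}|\cU_1(t/\epsilon)|^3$ and obtain
\[
y'\le(C_1-\kappa\underline A)\,y+C_{M,\kappa}\Sigma^4,
\]
where $C_1$ depends only on $M$. The mean $A_0$ of $\underline A$ is positive, and $\int_s^t\underline A\ge A_0(t-s-1)$. With $\kappa=(C_1+4)/A_0$, Gronwall's lemma gives $y(t)\le C_M(e^{-4t}y(0)+\Sigma^4)$.
\end{proof}

\begin{lemma}\label{lemLim}
Let $\epsilon_j\to0$, and let $(h^j,w^j)$ be solutions on $[0,T]$, bounded in $\cW$, with $h^j\in\cB_M$. A subsequence of $(h^j)$ converges in $C([0,T];\cH)$ to a solution of (\ref{avg1}).
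\end{lemma}
\begin{proof}{lemma \ref{lemLim}}
The derivatives $\partial_th^j$ are bounded in $L^2$, so a subsequence converges in $C([0,T];\cH)$ to some $h\in L^\infty(0,T;\cW)$. Fix $0<\tau<t$, and denote the phase of the tide by $\theta_j(t)$. We apply (\ref{w1}) to $w^j-w[h(t)]$ between the times $t-\tau$ and $t$. This gives
\[
\limsup_j\big\|w^j(t)-w[h(t)](\theta_j(t))\big\|_\infty\le C\sup_{[t-\tau,t]}\|h-h(t)\|_\cH ,
\]
and the right-hand side tends to $0$ with $\tau$. The sand flux therefore differs by $o(1)$ in $L^1$ from $q(t,\theta_j(t))$, where $q=a(U[h])h_x+c_1(U[h])$ is continuous and periodic in $\theta$. Hence it converges weakly to $\av q$.
\end{proof}

\begin{proof}{theorem \ref{thGlob}}
The first assertions follow from lemmas \ref{lemw} and \ref{lemAbs}. Given the data, let $M_1$ be the bound of lemma \ref{lemAbs} for the averaged solution, and let $M=2\max(M_0,M_1)+\|w(0)\|_\cW$. As long as $h^\epsilon\in\cB_M$, lemma \ref{lemDiss} bounds the solution in $\cW$, uniformly in $t$ and $\epsilon$.

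Suppose that, along a sequence $\epsilon_j\to0$, the bed leaves $\cB_M$ for the first time at $t_j$. By theorem \ref{thHom} and interpolation, $t_j\to\infty$. We apply lemma \ref{lemLim} on $[t_j-T_M,t_j]$, translated to $[0,T_M]$. The limit starts in $\cB_M$, so it ends in $\cB_{M_0}$. This contradicts the definition of $t_j$. The solution is therefore global and bounded for small $\epsilon$.

The same argument, applied to any sequence $t_j\ge T_M$, shows that $h^\epsilon(t)\in\cB_{2M_0}$ for all $t\ge T_M$ when $\epsilon$ is small. We take $M_*=2M_0$.
\end{proof}

\section{Instability of the flat bed, proof of theorem \ref{thInst}}\label{secInst}
Put $h=1+\eta$. To first order in $(\eta,w)$, equation (\ref{w}) and the sand flux are
\begin{gather}
\partial_\theta w+\cU_1w_x-\nu w_{xx}+rw=G\eta,\label{linw}\\
c_1(\cU)+\lambda|\cU|^3\eta_x-\cU_1(3\cU_1^2+\cU_2^2)\eta+2\cU_1\cU_2w .\label{linq}
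\end{gather}
For $\eta=e^{ikx}$, the periodic solution of (\ref{linw}) is $w_k(\theta)e^{ikx}$. The linearized averaged equation is thus $\hat\eta_k'=\sigma_k\hat\eta_k$, with
\[
\mathrm{Re}\,\sigma_k=k^2\av{|\cU|^3}(\lambda_k-\lambda).
\]
Let $\Pi$ be the projection onto the finitely many modes with $\lambda_k>\lambda$, and let $\sigma>0$ be their smallest growth rate. The other modes do not grow, and $H^2\subset\cH$. So a solution of this linear equation with $\|\Pi\eta(0)\|_2=1$ and $\|\eta(0)\|_\cW\le K$ satisfies
\begin{equation}\label{lin}
\|\Pi\eta(T)\|_2\ge e^{\sigma T},\qquad\sup_{[0,T]}\|\eta\|_\cH\le C\big(K+\|\Pi\eta(T)\|_2\big).
\end{equation}

\begin{lemma}\label{lemCone}
For every large $K$ there are $T,\rho,\epsilon_0>0$ with the following property. If $\epsilon\le\epsilon_0$ and a solution of the coupled system satisfies
\[
D(s)\le K\|\Pi h(s)\|_2,\qquad0<\|\Pi h(s)\|_2\le\rho,
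\]
then it exists up to $s+T$, and
\[
D(s+T)\le K\|\Pi h(s+T)\|_2,\qquad\|\Pi h(s+T)\|_2\ge2\|\Pi h(s)\|_2 .
\]
\end{lemma}
\begin{proof}{lemma \ref{lemCone}}
Choose $T$ with $e^{\sigma T}\ge\max(K,3)$, and translate $s$ to $0$. For any $\kappa>0$ we have $\|h-1\|_\cH\le\kappa D+C_\kappa\|h-1\|_2$. While $h\in\cB_2$, lemma \ref{lemDiss} therefore gives $\sup_{[0,t]}D\le C(D(0)+\sup_{[0,t]}\|h-1\|_2)$. Since $\|\partial_th\|_2\le CD$, we deduce $D(t)\le Ce^{Ct}D(0)$. For small $\rho$ this holds on the whole of $[0,T]$.

Suppose that the conclusion fails along solutions with $\epsilon_j\to0$ and $\rho_j=\|\Pi h^j(0)\|_2\to0$. The functions $\eta^j=(h^j-1)/\rho_j$ and $w^j/\rho_j$ are bounded in $\cW$, and $\partial_t\eta^j$ is bounded in $L^2$. They satisfy (\ref{linw}) up to an error $O(\rho_j)$ in $L^\infty$. The sand flux equals (\ref{linq}), evaluated at $(h^j-1,w^j)$, up to $O(\rho_j^2)$. By the proof of lemma \ref{lemLim}, a subsequence of $(\eta^j)$ converges in $C([0,T];\cH)$ to a solution $\eta$ of the linearized averaged equation.

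Lemma \ref{lemDiss} and (\ref{lin}) now give, with $C_2$ independent of $K$ and $T$,
\[
\limsup_jD^j(T)/\rho_j\le C_2\big(K+\|\Pi\eta(T)\|_2\big)\le2C_2\|\Pi\eta(T)\|_2,\qquad\|\Pi\eta(T)\|_2\ge3 .
\]
If $K>2C_2$, the conclusion holds for large $j$, a contradiction.
\end{proof}

\begin{proof}{theorem \ref{thInst}}
For $K$ large, independently of $d$, the data satisfy $D(0)\le K\|\Pi h_0\|_2$. We iterate lemma \ref{lemCone}, with $\rho<1/2$. The quantity $\|\Pi h\|_2$ at least doubles at each step, until it exceeds $\rho$. This takes $O(|\ln d|)$ steps of length $T$.
\end{proof}

\section{Tide-periodic sandbanks, proof of theorem \ref{thBank}}\label{secBank}
Let $k$ be the largest wavenumber with $\lambda_k>\lambda$. We look for solutions of period $2\pi/k$ in $x$. Thus we may assume that $L=2\pi/k$ and
\begin{equation}\label{one}
\lambda_k>\lambda>\lambda_{jk}\qquad(j\ge2).
\end{equation}
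We use the Leray--Schauder degree \cite{Dei} in the affine space
\[
X=\Big\{h\in C_b(\R;\cH):\ \int h(\theta)\,dx=1,\quad h(\theta+\tfrac12,-x)=h(\theta,x)\Big\},
\]
whose elements are $1$-periodic. For a large $M$ fixed below, let $\Omega=\{h\in X:\ \min h>1/M,\ \sup_\theta\|h\|_\cH<M\}$.

For positive $h\in X$, let $u=(\cU_1/h,\cU_2+w[h])$. By uniqueness of $w[h]$ and the symmetry of the tide, $u(\theta+\frac12,-x)=-u(\theta,x)$. For $\epsilon,\delta\in(0,1]$, define $\Phi_{\epsilon,\delta}(h)$ as the periodic solution $g$, of mean $1$, of
\begin{equation}\label{Phi}
\partial_\theta g=\epsilon\,\partial_x\big((a(u)+\delta)g_x+c_1(u)\big).
\end{equation}
It exists and is unique, because the period map is a strict contraction on the $L^2$ functions of mean $1$. By uniqueness it has the symmetry of $X$.

For $\epsilon=0$ and $\delta\ge0$, define $g=\Phi_{0,\delta}(h)$ to be independent of $\theta$, of mean $1$, with
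\begin{equation}\label{Phi0}
g_x=-\frac{\av{c_1(u)}}{\av{a(u)}+\delta}.
\end{equation}
The denominator is positive and even in $x$, and the numerator is odd. So $g$ is well defined and even. It is also the only even solution of mean $1$ of $\partial_x\av{(a(u)+\delta)g_x+c_1(u)}=0$.

\begin{lemma}\label{lemComp}
The map $(\delta,h)\mapsto\Phi_{0,\delta}(h)$ is continuous and compact from $[0,\infty)\times\overline\Omega$ to $X$. For fixed $\delta\in(0,1]$, so is the map $(\epsilon,h)\mapsto\Phi_{\epsilon,\delta}(h)$ on $[0,1]\times\overline\Omega$.
\end{lemma}
\begin{proof}{lemma \ref{lemComp}}
By lemma \ref{lemw}, $u$ is bounded in $C_b(\R;\cH)$ and depends continuously on $h$. The first assertion follows, since (\ref{Phi0}) bounds $g$ in $C^{2,1/4}$.

In the variable $t=\epsilon\theta$, the solution of (\ref{Phi}) satisfies $\frac d{dt}\|g-1\|_2^2+\delta\|g_x\|_2^2\le C/\delta$. Being periodic, it is bounded in $L^2$ independently of $\epsilon$. By (P2) it is bounded in $C^{1,1/2}$, and $\|\partial_\theta g\|_{H^{-1}}\le C\epsilon$. Ascoli's theorem gives compactness in $X$. Continuity follows because the limits are uniquely determined. In particular, as $\epsilon\to0$ every limit is independent of $\theta$, and averaging (\ref{Phi}) in $\theta$ identifies it with (\ref{Phi0}).
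\end{proof}

\begin{lemma}\label{lemDeg}
For $M$ large and $\rho$ small, let $\Omega'$ be $\Omega$ with the closed ball of radius $\rho$ about $h=1$ removed. Then $\Phi_{0,0}$ has no fixed point on $\partial\Omega'$, and $\deg(I-\Phi_{0,0},\Omega',0)=2$.
\end{lemma}
\begin{proof}{lemma \ref{lemDeg}}
Here $\av{\cU_1^3}=0$. A positive fixed point of $\Phi_{0,\delta}$ is therefore a bed satisfying $h_x=-b/(A+\delta)$. By (\ref{Ab}),
\[
|h_x|\le1/\lambda,\qquad|(1/h)_x|\le C .
\]
As $h$ takes the value $1$, both $h$ and $1/h$ are bounded. By (\ref{hold}), $h$ is then bounded in $C^{1,1/2}$. These bounds do not depend on $\delta$, and we choose $M$ so that all these fixed points lie in $\Omega$. As $\delta\to\infty$, $\Phi_{0,\delta}$ converges uniformly to the constant map $1$. Hence $\deg(I-\Phi_{0,0},\Omega,0)=1$.

The range of $\Phi_{0,0}$ consists of even functions independent of $\theta$. So the index of the fixed point $h=1$ may be computed in that subspace. There the numerator of (\ref{Phi0}) is a smooth function of $h$ which vanishes at $h=1$, and $\Phi_{0,0}$ is differentiable at $1$.

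From (\ref{wk}) we get $w_{jk}(\theta+\frac12)=-\overline{w_{jk}(\theta)}$, so $\av{\cU_1\cU_2w_{jk}}$ is purely imaginary. By (\ref{linq}), the variation of $\av{c_1(u)}$ in the direction $\cos(jkx)$ is $-2\,\mathrm{Im}\av{\cU_1\cU_2w_{jk}}\sin(jkx)$. Therefore
\[
\Phi_{0,0}'(1)\cos(jkx)=\frac{\lambda_{jk}}\lambda\cos(jkx),\qquad j\ge1 .
\]
By (\ref{one}), the number $1$ is not an eigenvalue, and there is exactly one eigenvalue larger than $1$, which is simple. The fixed point $1$ is thus isolated, with index $-1$. Additivity of the degree gives $1-(-1)=2$.
\end{proof}

\begin{proof}{theorem \ref{thBank}}
Let $h\in\overline\Omega$ be a fixed point of $\Phi_{\epsilon,\delta}$, with $\epsilon,\delta\in(0,1]$. The function $h_x$ solves the differentiated equation (\ref{Phi}), whose coefficients are in $L^\infty_\theta C^{0,1/4}_x$. By (P2), $h\in L^\infty(\R;\cW)$. By (\ref{w2}), $w[h]$ is bounded in $\cW$ in terms of $M$. We may thus apply lemma \ref{lemDiss}, and let $t\to\infty$ using periodicity. This gives
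\begin{equation}\label{unif}
\sup_\theta\|h\|_\cW\le C,\qquad\sup_\theta\|\partial_\theta h\|_2\le C\epsilon,
\end{equation}
with $C$ independent of $\epsilon$ and $\delta$.

Consider a sequence of such fixed points with $(\epsilon,\delta)\to(0,0)$. By (\ref{unif}), a subsequence converges in $X$ to a function independent of $\theta$. Averaging (\ref{Phi}) in $\theta$ shows that the limit is a fixed point of $\Phi_{0,0}$. The same conclusion holds for fixed points with $\epsilon=0$, by lemma \ref{lemComp}. Hence there is $\epsilon_0>0$ such that $\Phi_{\epsilon,\delta}$ has no fixed point on $\partial\Omega'$ for $0\le\epsilon\le\epsilon_0$ and $0<\delta\le\epsilon_0$. Homotopy invariance, first in $\epsilon$ and then in $\delta$, gives
\[
\deg(I-\Phi_{\epsilon,\delta},\Omega',0)=\deg(I-\Phi_{0,\delta},\Omega',0)=\deg(I-\Phi_{0,0},\Omega',0)=2 .
\]
So $\Phi_{\epsilon,\delta}$ has a fixed point in $\Omega'$.

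We now fix $\epsilon\in(0,\epsilon_0]$ and let $\delta\to0$. By (\ref{unif}), a subsequence of these fixed points converges in $X$ to some $h^\epsilon\in\overline{\Omega'}$. Together with its flow, $h^\epsilon$ is a periodic solution of (\ref{bed})--(\ref{flow}), and it satisfies (\ref{unif}). At some phase of the tide $\|h^\epsilon-1\|_\cH\ge\rho$. By interpolation, $\|h^\epsilon-1\|_2$ is bounded below at that phase. By the second bound in (\ref{unif}) the same is true at every phase, after decreasing $\epsilon_0$.

Finally, as $\epsilon\to0$, the compactness argument above shows that a subsequence of $(h^\epsilon)$ converges in $X$ to a fixed point of $\Phi_{0,0}$ in $\Omega'$. This is a non-flat steady solution of (\ref{avg}).
\end{proof}

\end{document}
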